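\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,bbm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{{\mathbbm k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\title[Commutator width of free skew fields]{Commutators in free skew fields:\\ arbitrary ground fields and the exact width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
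Klep and Vol\v{c}i\v{c} proved in characteristic 0 that noncommutative rational functions of trace zero are sums of commutators, and that those of determinant one are products of multiplicative commutators. We extend both statements to every infinite field, and find their exact form over a finite field with $q$ elements, where terms $s^q-s$ and $s^{q-1}$ appear. We also determine how many commutators are needed. The free skew field on $g\ge2$ generators has additive commutator width exactly $g$, attained by an explicit polynomial of degree five, and infinite multiplicative commutator width. As an application, the $m\times m$ matrices over it have additive commutator width $1+\lceil (g-m)/m^2\rceil$ when $g>m\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A matrix of trace zero over a field is a single commutator, by Shoda \cite{Sho} in characteristic 0 and by Albert and Muckenhoupt \cite{AM} in general. This statement has two aspects: the trace detects sums of commutators, and the number of summands is under control. In a central simple algebra two summands suffice by Amitsur and Rowen \cite{AR}, and Jang \cite{Jan} recently showed that two may be necessary. Mesyan \cite{Mes} proved that an $m\times m$ matrix over any ring is a sum of $\lceil n/m^2\rceil+2$ commutators if its trace is a sum of $n$ commutators. See \cite{BM} for a survey.

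For the free algebra, the detection of sums of commutators by traces of matrix evaluations goes back to \cite{KS,BK}. Klep and Vol\v{c}i\v{c} \cite[Theorem A]{KV26} established it for free skew fields of characteristic 0, together with its analogue for determinants and multiplicative commutators. Subsequently, Vol\v{c}i\v{c} \cite{Vol26} showed over $\mathbb C$ that every persistent eigenvalue relation of a nonconstant noncommutative rational function is tracial, determinantal or elliptic.

Compared with the matrix case, the theorem of Klep and Vol\v{c}i\v{c} leaves two matters open. The first is the ground field: their additive argument rests on the vanishing of a cyclic homology group that can be nonzero in positive characteristic. The second is the number of commutators. Here the difficulty is to prove lower bounds, because a short sum of commutators may involve rational functions of arbitrary complexity. This paper settles both matters.

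\subsection{Notation}
Let $\kk$ be any field and $g\ge2$. We denote by $R$ the free $\kk$-algebra on $x_1,\dots,x_g$, and by $U$ its universal skew field of fractions \cite[Chapter 7]{Coh06}. The domain $\dom r$ of $r\in U$ consists of the tuples of square matrices \emph{over $\kk$} at which $r$ is defined. The span of the commutators $[a,b]=ab-ba$ in an algebra $A$ is $[A,A]$, and the commutator subgroup of a group $G$ is $G'$. The \emph{commutator width} of $A$ is the least $\ell$ such that each element of $[A,A]$ is a sum of $\ell$ commutators.

\subsection{Main results}
The first theorem removes the assumption on $\kk$ from \cite[Theorem A]{KV26}.

\begin{mainthm}\label{A}
Let $r\in U^\times$. If $\kk$ is infinite, then:
\begin{enumerate}[\rm (a)]
\item $\tr r=0$ on $\dom r$ if and only if $r=\sum_{i=1}^g[x_i,r_i]$ for some $r_i\in U$;
\item $\det r=1$ on $\dom r$ if and only if $r\in(U^\times)'$.
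\end{enumerate}
If $\kk$ is finite with $q$ elements, then:
\begin{enumerate}[\rm (a)]\setcounter{enumi}{2}
\item $\tr r=0$ on $\dom r$ if and only if $r=s^q-s+\sum_{i=1}^g[x_i,r_i]$ for some $s,r_i\in U$;
\item $\det r=1$ on $\dom r\cap\dom r^{-1}$ if and only if $r\in s^{q-1}(U^\times)'$ for some $s\in U^\times$.
\end{enumerate}
\end{mainthm}

This is proved as Theorems \ref{t:add} and \ref{t:mult}. The new terms cannot be omitted: evaluations over $\overline\kk$ show that $x_1^q-x_1\notin[U,U]$ and $x_1^{q-1}\notin(U^\times)'$. For the additive statements we follow \cite{KV26} in expanding about a matrix point and attaching a cocycle on a tensor algebra to a rational series. In place of their vanishing theorem, we show that every obstruction carried by this cocycle is read off from traces at suitable matrix tuples (Lemma \ref{l:G}).

The second theorem determines the number of commutators.

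\begin{mainthm}\label{B}
Let $\kk$ be any field.
\begin{enumerate}[\rm (a)]
\item The commutator width of $U$ equals $g$. More precisely, the polynomial
\begin{equation}\label{e:p}
p=[x_1,x_g]+\sum_{i=2}^g[\rho_i,x_{i-1}\rho_i],\qquad \rho_i=[x_1,x_i]-x_i,
\end{equation}
is not a sum of $g-1$ commutators in $U$.
\item There is no $\ell$ such that every element of $(U^\times)'$ is a product of $\ell$ multiplicative commutators.
\end{enumerate}
\end{mainthm}

Part (a) is Theorem \ref{t:width}. The upper bound is elementary. For the lower bound we attach to each element of $[U,U]$ a skew-hermitian form in $g$ variables. A sum of fewer than $g$ commutators gives an isotropic form, whereas the form of $p$ is anisotropic. Part (b) is Proposition \ref{p:unb}, a short consequence of theorems of Lewin and Culler.

Lastly, we pass to matrices over $U$. For infinite $\kk$, the sums of commutators in $U^{m\times m}$ are again the elements whose evaluations have trace zero.

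\begin{mainthm}\label{C}
Let $g>m\ge2$, and assume $g\not\equiv2\pmod 4$ if $m=2$. The commutator width of $U^{m\times m}$ equals
$$1+\left\lceil\frac{g-m}{m^2}\right\rceil.$$
\end{mainthm}

Theorem \ref{C} follows from Propositions \ref{p:low} and \ref{p:up}. For the remaining pairs $g,m\ge2$, they show that the width is this number or the next one; we do not decide which.

\subsection{Use of artificial intelligence}
This paper was written by an AI model. Its proofs have not been formally verified.

\section{Preliminaries}

A square matrix over $R$ is \emph{full} if it does not factor through a smaller size, and $U$ is obtained from $R$ by universally inverting the full matrices \cite[Section 7.5]{Coh06}. A \emph{pencil} is a square matrix over $R$ with entries of degree at most one. We use two facts that hold over any field.
\begin{enumerate}[\rm (F1)]
\item Every $r\in U$ equals $cL^{-1}b$ for a full pencil $L$, and a row $c$ and a column $b$ over $\kk$ \cite{CR}. By taking direct sums, one $L$ serves finitely many elements.
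\item If $L$ is a full pencil, then $\det L$ is a nonzero polynomial on tuples of $n\times n$ matrices for all large $n$. This is due to Derksen and Makam \cite{DM}, given that fullness is preserved by field extensions \cite[Section 6.4]{Coh95}.
\end{enumerate}

Let $X$ be a $g$-tuple of $n\times n$ matrices over a division $\kk$-algebra. The elements $cL^{-1}b$ with $L(X)$ invertible form a subalgebra $U_X\supseteq R$ of $U$, on which
$$r=cL^{-1}b\ \longmapsto\ r(X)=(c\otimes I)L(X)^{-1}(b\otimes I)$$
is a homomorphism. It is well defined: if $cL^{-1}b=0$, then the bordered pencil $\left(\begin{smallmatrix}L&b\\-c&0\end{smallmatrix}\right)$ is not full, so its value at $X$ has the same rank as $L(X)$, and the Schur complement vanishes. For $X$ over $\kk$ we write $X\in\dom r$ if $r\in U_X$. This agrees with the definition by rational expressions (cf.\ \cite[Lemma 3.9]{Vol17}). Indeed, after multiplying $L$ by a polynomial in $L$ its value at $X$ becomes $I$, and then Gaussian elimination yields expressions defined at $X$.

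The identities $[ab,c]=[a,bc]+[b,ca]$ and $[a^{-1},c]=-[a,a^{-1}ca^{-1}]$ give
\begin{equation}\label{e:gen}
[a,U]\subseteq\sum_i[a_i,U]\quad\text{if $a$ lies in the skew subfield generated by $\kk$ and the $a_i$.}
\end{equation}
In particular, $[U,U]=\sum_{i=1}^g[x_i,U]$.

\begin{lemma}\label{l:pt}
A full pencil is invertible at some point of $(\kk^{m\times m})^g$, for all large $m$.
\end{lemma}

\begin{proof}
For infinite $\kk$ this is (F2). Let $\kk$ be finite and $n$ large. By (F2), for all large $d$ there is a suitable $n\times n$ tuple over the extension of $\kk$ of degree $d$, and thus a suitable tuple of size $nd$ over $\kk$. Hence the admissible sizes have greatest common divisor 1. They are also closed under addition.
\end{proof}

We identify a tuple $A$ of square matrices with the $R$-module that it defines, and write $L_A=I-\sum_iA_ix_i$. In a suitable basis, $L_A$ is block triangular with diagonal blocks $L_V$, where $V$ runs through the composition factors of $A$. The \emph{trivial} module is $\kk$ with all $x_i$ acting as 0; its pencil is $1$. The next lemma is a form of the linearisation argument of \cite{KV17}.

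\begin{lemma}\label{l:lin}
For $f\in R$ with constant term $1$, there is a matrix tuple $X^f$ over $\kk$ such that $\det L_A(X^f)=\det f(A)$ for every matrix tuple $A$ over a commutative $\kk$-algebra.
\end{lemma}

\begin{proof}
Elementary row and column operations transform $\left(\begin{smallmatrix}a+bc&0\\0&1\end{smallmatrix}\right)$ into $\left(\begin{smallmatrix}a&b\\-c&1\end{smallmatrix}\right)$. Applying this repeatedly to monomials $bc$ of degree at least two (Higman's trick) turns $f\oplus I$ into a pencil $I-\sum_iX_ix_i$. Hence $\det f(A)=\det(I-\sum_iX_i\otimes A_i)=\det L_A(X)$.
\end{proof}

Finally, we set up expansions about a point $X\in(\kk^{m\times m})^g$. Let $R'$ be the free algebra on $gm^2$ variables $y_{lij}$, and $Y_l=(y_{lij})_{i,j}$. If $L$ is a pencil with $L(X)$ invertible, then
\begin{equation}\label{e:exp}
L(X+Y)=L(X)L_A
\end{equation}
for a finite-dimensional $R'$-module $A$. We evaluate \eqref{e:exp} in two ways. At a tuple $Z$ of $n\times n$ matrices, the left side becomes $L(X\otimes I_n+Z)$, where $Z$ is assembled into $g$ block matrices. At the point $y^\circ\in U^{gm^2}$ given by
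$$y^\circ_{lij}=\delta_{ij}x_l-(X_l)_{ij},$$
it becomes $L\otimes I_m$. In particular, $L_V(y^\circ)$ is invertible over $U$ for every composition factor $V$ of $A$.

To treat all fields together, we put $q=|\kk|$ if $\kk$ is finite, and $q=1$ if $\kk$ is infinite.

\section{Additive commutators}

This section proves parts (a) and (c) of Theorem \ref{A}. We first treat rational series with prescribed denominators (Proposition \ref{p:series}).

Identify $U_0$ with the algebra of rational series \cite{BR}. A series $r=\sum_wr_ww$ defines a functional on $R$ by $\langle r,w\rangle=r_w$. If $r=cL_A^{-1}b$, then $\langle r,f\rangle=cf(A)b$.

Fix a finite set $\cV$ of finite-dimensional simple $R$-modules that contains the trivial one, and let $J$ be the intersection of their annihilators. Let $S$ consist of the series $cL_A^{-1}b$ such that all composition factors of $A$ lie in $\cV$. Equivalently, $S$ consists of the series that vanish on a power of $J$. Sums and products are represented by block triangular pencils, so $S$ is an algebra containing $R$. Let $S_+$ be its ideal of series without constant term. Let $\cX$ be the set of matrix tuples $X$ over $\kk$ such that $L_V(X)$ is invertible for all $V\in\cV$. Then $S\subseteq U_X$ for $X\in\cX$.

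For a finite extension $K/\kk$, the composition factors of the modules $K\otimes V$ define in the same way $J_K$, $S_K$ and $\cX_K$. Since $J_K$ contains $K\otimes J$ and is nilpotent modulo it, $S_K=K\otimes S$.

\begin{lemma}\label{l:G}
Assume that $R/J$ is a product of full matrix algebras over $\kk$. There are a set $\Omega$ and a linear map
$$S_+\longrightarrow\bigoplus_{w\in\Omega}t\,\kk[t],\qquad r\longmapsto(G_{r,w})_w,$$
with the following properties.
\begin{enumerate}[\rm (a)]
\item It is surjective, and its kernel is $\sum_i[x_i,S]$.
\item Let $w\in\Omega$, let $K/\kk$ be finite, and $\lambda\in K$. Given finitely many $r\in S_+$, there is $X\in\cX_K$ such that $\tr r(X)=G_{r,w}(\lambda)$ for all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=R/J$ and $N=J/J^2$. By Wedderburn's principal theorem, $R/J^2\cong B\oplus N$. Let $T=\bigoplus_{n\ge0}N^{\otimes_Bn}$ be the graded tensor algebra. As $R$ is free, the map $R\to R/J^2=T/T_{\ge2}$ lifts to a homomorphism $\nu:R\to T$. It is surjective modulo $T_{\ge2}$, so it induces surjections $R/J^n\to T/T_{\ge n}$. These are isomorphisms by a dimension count, because $J^i/J^{i+1}$ is a quotient of $N^{\otimes_Bi}$.

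Call a bilinear form $\beta$ on an algebra a \emph{cocycle} if $\beta(ab,c)=\beta(a,bc)+\beta(b,ca)$. For $r\in S_+$, the unique cocycle on $R$ with $\beta_r(x_i,h)=\langle r,x_ih\rangle$ is given on words $f$ by
\begin{equation}\label{e:beta}
\beta_r(f,h)=\sum_{f=ux_iv}\langle r,x_ivhu\rangle.
\end{equation}
If $r$ vanishes on $J^n$, then $\beta_r(R,J^n)=0$, and therefore $\beta_r(J^{2n},R)=0$. Conversely, a cocycle on $R/J^n$ equals $\beta_r$ for a series $r$ without constant term that vanishes on $\sum_ix_iJ^n\supseteq J^{n+1}$. Hence $r\mapsto\beta_r$ identifies $S_+$ with the space of those functionals on
$$\Theta=(T\otimes_\kk T)\big/\operatorname{span}\{ab\otimes c-a\otimes bc-b\otimes ca\}$$
that vanish in all large degrees.

The kernel of the graded map $\kappa:\Theta\to T$, $a\otimes b\mapsto[a,b]$, is the Hochschild homology group $HH_1(T)$, with the tensor factors in reverse order. Let $e\in B$ be a sum of rank one idempotents, one from each simple factor. Then $eTe$ is the path algebra of a finite quiver, and its inclusion in $T$ induces an isomorphism on $HH_1$ by Morita invariance \cite[Section 1.2]{Lod}. The standard two-term bimodule resolution of a path algebra identifies $HH_1$ with the rotation invariant linear combinations of closed paths of positive length (cf.\ \cite[Theorem 3.1.4]{Lod}). If a closed path $w$ is not a proper power, then $w\otimes w^{j-1}$ corresponds to the sum of the distinct rotations of $w^j$. Let $\Omega$ be a set of representatives of such paths up to rotation. In any characteristic, the elements $w\otimes w^{j-1}$ for $w\in\Omega$ and $j\ge1$ thus form a homogeneous basis of $\ker\kappa$. Define
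$$G_{r,w}(t)=\sum_{j\ge1}\beta_r(w,w^{j-1})t^j.$$

(b): Choose $n$ such that the given forms $\beta_r$ factor through $R/J^n$, and $a\in J$ with $\nu(a)\equiv w$ modulo $T_{\ge n}$. Apply Lemma \ref{l:lin} over $K$ to $f=1-\lambda a$, and let $X=X^f$. Since $f$ acts as $1$ on each $V\in\cV$, we have $X\in\cX_K$. Write $r=cL_A^{-1}b$ as in the definition of $S$, so that $a(A)$ is nilpotent and $cb=0$. Let $\widetilde A_i=A_i+\eps\, bcA_i$, where $\eps^2=0$. With $P=\sum_iA_i\otimes X_i$,
$$\frac{\det L_{\widetilde A}(X)}{\det L_A(X)}=1-\eps\tr\big((bc\otimes I)P(I-P)^{-1}\big)=1-\eps\tr r(X).$$
On the other hand, $f(A)^{-1}=\sum_{j\ge0}\lambda^ja(A)^j$, so \eqref{e:beta} gives
$$\frac{\det f(\widetilde A)}{\det f(A)}=1+\eps\sum_{j\ge0}\lambda^j\beta_r(f,a^j)=1-\eps\,G_{r,w}(\lambda).$$
The two quotients agree by Lemma \ref{l:lin}.

(a): A functional on $\ker\kappa$ that vanishes in large degrees extends to such a functional on $\Theta$. This gives surjectivity. If all $G_{r,w}$ vanish, then $\beta_r=\Lambda\circ\kappa$ for a functional $\Lambda$ on $T$ that vanishes in large degrees. The series $r_i$ defined by $\langle r_i,h\rangle=-\Lambda(\nu(hx_i))$ lie in $S$, and
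$$\Big\langle\sum_j[x_j,r_j],x_ih\Big\rangle=\Lambda\big(\nu(x_ih-hx_i)\big)=\beta_r(x_i,h)=\langle r,x_ih\rangle$$
for all words $h$. Thus $r=\sum_j[x_j,r_j]$. Conversely, for $r$ of this form, each $G_{r,w}$ vanishes on $\overline\kk$ by (b).
\end{proof}

For finite fields we also need a classical fact on Artin--Schreier equations.

\begin{lemma}\label{l:AS}
Let $\kk\subseteq K$ be finite fields and $G\in tK[t]$. If $\Tr_{K'/\kk}G(\lambda)=0$ for all finite $K'/K$ and $\lambda\in K'$, then $G=H^q-H$ for a unique $H\in tK[t]$.
\end{lemma}

\begin{proof}
Uniqueness is clear. Subtracting polynomials of the form $H^q-H$ preserves the hypothesis and allows us to replace $\gamma^qt^{qj}$ by $\gamma t^j$. We may thus assume $G=\sum_j\gamma_jt^j$ with all $j<q^e$ and $q\nmid j$. Take $K'$ with $d=[K':\kk]\ge2e$. The characters $\lambda\mapsto\lambda^{jq^i}$ of $K'^\times$, for $0\le i<d$, are pairwise distinct. Indeed, a coincidence leads to $jq^h\equiv j'\pmod{q^d-1}$ with $0\le h\le d/2$. Both sides lie between $1$ and $q^d-1$, so $h=0$ and $j=j'$. Since $\sum_{i,j}\gamma_j^{q^i}\lambda^{jq^i}=0$ on $K'$, independence of characters gives $G=0$.
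\end{proof}

\begin{proposition}\label{p:series}
If $r\in S$ and $\tr r=0$ on $\cX$, then $r=s^q-s+\sum_i[x_i,r_i]$ for some $s,r_i\in S$.
\end{proposition}

\begin{proof}
Evaluating at the scalar point $0$ gives $r\in S_+$. Choose a finite extension $K/\kk$ over which the composition factors of all $K\otimes V$ are absolutely simple, so that Lemma \ref{l:G} applies over $K$. Write $\equiv$ for congruence modulo $\sum_i[x_i,S_K]$. It is enough to find $s\in S$ with $r\equiv s^q-s$, because we can then apply a $\kk$-linear projection $K\to\kk$ to the coefficients.

If $\kk$ is infinite, then $\tr r=0$ on $\cX_K$ by Zariski density. So $r\equiv0$ by Lemma \ref{l:G}.

Let $\kk$ be finite. A point $X\in\cX_{K'}$, regarded as a tuple of $\kk$-linear maps, is a point of $\cX$ at which $r$ has trace $\Tr_{K'/\kk}\tr r(X)$. By Lemmas \ref{l:G}(b) and \ref{l:AS}, $G_{r,w}=H_w^q-H_w$ for unique $H_w\in tK[t]$, almost all of them zero. Choose $u\in(S_K)_+$ with $G_{u,w}=H_w$ for all $w$. Matrices over extensions of $\kk$ satisfy $\tr(M^q)=(\tr M)^q$, so Lemma \ref{l:G}(b) yields $G_{v^q,w}=G_{v,w}^q$ for every $v\in(S_K)_+$. Consequently,
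$$r\equiv v^q-v\iff v\equiv u\qquad\text{for }v\in(S_K)_+.$$
The condition on the left is stable under the action of $\operatorname{Gal}(K/\kk)$ on coefficients. Hence $u^\sigma\equiv u$ for every $\sigma$ in this group. Take $\theta\in K$ of trace $1$ over $\kk$. Then $s=\sum_\sigma\theta^\sigma u^\sigma$ lies in $S_+$ and $s\equiv u$, as required.
\end{proof}

\begin{theorem}\label{t:add}
Let $r\in U$. Then $\tr r=0$ on $\dom r$ if and only if $r=s^q-s+\sum_{i=1}^g[x_i,r_i]$ for some $s,r_i\in U$.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ Let $X\in\dom r$ have size $n$. For large $j$, the elements $s,r_i$ are defined at generic $jn\times jn$ matrices by (F2), and there $\tr r=h^q-h$ for the commutative rational function $h=\tr s$. The function $\tr r$ is regular at $X^{\oplus j}$. If $q>1$, then $h$ is integral over the local ring of this point, so $h$ is regular there and takes a value in $\kk$. In either case $j\tr r(X)=0$ for all large $j$, whence $\tr r(X)=0$.

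$(\Rightarrow)$ Write $r=cL^{-1}b$. By Lemma \ref{l:pt}, $L$ is invertible at some $X\in(\kk^{m\times m})^g$ with $m\neq0$ in $\kk$. Let $A$ be as in \eqref{e:exp}. Form $S$ and $\cX$ over $R'$, with $\cV$ consisting of the trivial module and the composition factors of $A$. The sum $\tau$ of the diagonal entries of
$$(c\otimes I_m)L(X+Y)^{-1}(b\otimes I_m)$$
lies in $S$. For $Z\in\cX$ we have $X\otimes I+Z\in\dom r$, and $\tr\tau(Z)=\tr r(X\otimes I+Z)=0$. By Proposition \ref{p:series},
$$\tau=u^q-u+\sum_{l,i,j}[y_{lij},u_{lij}],\qquad u,u_{lij}\in S.$$
All elements of $S$ are defined at $y^\circ$, and evaluating there gives
$$mr=u(y^\circ)^q-u(y^\circ)+\sum_l\Big[x_l,\sum_iu_{lii}(y^\circ)\Big].$$
It remains to divide by $m$, noting that $m^q=m$ in $\kk$.
\end{proof}

\section{Multiplicative commutators}

We now prove parts (b) and (d) of Theorem \ref{A}, and Theorem \ref{B}(b). In characteristic 0, the composition factors of a pencil are recovered from the irreducible factors of its generic determinant; see \cite{HKV,KV26,Ram}. Lemma \ref{l:lin} lets us avoid irreducibility altogether. Let $[r]$ be the class of $r$ in $U^\times/(U^\times)'$, and let $\Det$ be the Dieudonn\'e determinant with values in this group.

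\begin{theorem}\label{t:mult}
Let $r\in U^\times$. Then $\det r=1$ on $\dom r\cap\dom r^{-1}$ if and only if $r\in s^{q-1}(U^\times)'$ for some $s\in U^\times$. If $\kk$ is infinite, these conditions imply $\det r=1$ on $\dom r$.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ Let $X\in\dom r$ have size $n$. On generic $jn\times jn$ matrices with $j$ large, $\det r=h^{q-1}$ for $h=\det s$. If $q>1$ and $r(X)$ is invertible, then $h$ is a unit in the local ring of $X^{\oplus j}$, since this ring is integrally closed. In this case, and always when $q=1$, we get $(\det r(X))^j=1$ for all large $j$. Hence $\det r(X)=1$.

$(\Rightarrow)$ Write $r=cL^{-1}b$ and $N=\left(\begin{smallmatrix}L&b\\-c&0\end{smallmatrix}\right)$. By the Schur complement formula, $N$ is full and $\Det N=[r]\Det L$. For the same reason, $\det N=\det L$ at every matrix tuple over $\kk$ where both are nonzero. By Lemma \ref{l:pt} there is such a tuple $X$ of every large size $m$. As in \eqref{e:exp}, write
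$$N(X+Y)=N(X)L_A,\qquad L(X+Y)=L(X)L_B.$$
Then $\det L_A(Z)=\det L_B(Z)$ whenever both are nonzero. By Lemma \ref{l:lin},
\begin{equation}\label{e:det}
\det f(A)=\det f(B)
\end{equation}
for each $f\in R'$ with constant term $1$ such that $f(A)$ and $f(B)$ are invertible.

Let $V$ be a nontrivial composition factor of $A\oplus B$, and let $n_V$ be its multiplicity in $A$ minus its multiplicity in $B$. By the Chinese remainder theorem, some $f$ acts on $V$ as any given unit $u$ of the simple algebra $R'/\operatorname{ann}V$, and as $1$ on the trivial module and on the other composition factors. So \eqref{e:det} gives $\det_V(u)^{n_V}=1$. If $\kk$ is infinite, scalars $u$ show that $n_V=0$. If $\kk$ is finite, then $R'/\operatorname{ann}V=\operatorname{End}_K(V)$ for a finite field $K$, and $\det_V$ maps its units onto $\kk^\times$ because the norm of $K/\kk$ is surjective. In both cases $n_V\in(q-1)\Z$.

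Evaluating at $y^\circ$ and using $\det N(X)=\det L(X)$, we obtain
$$[r]^m=\Det(N\otimes I_m)\Det(L\otimes I_m)^{-1}=\prod_V\big(\Det L_V(y^\circ)\big)^{n_V}.$$
Thus $[r]^m$ is a $(q-1)$th power for all large $m$, and so is $[r]=[r]^{m+1}[r]^{-m}$.
\end{proof}

\begin{proposition}\label{p:unb}
For $\ell\ge1$, the element $(x_1x_2x_1^{-1}x_2^{-1})^{2\ell}$ is not a product of $\ell$ multiplicative commutators in $U^\times$.
\end{proposition}

\begin{proof}
Give the free group $F$ on $x_1,\dots,x_g$ a bi-invariant order. By Lewin's theorem \cite{Lew}, $U$ is the skew subfield generated by $\kk F$ in the Malcev--Neumann series ring of $F$. Taking the least element of the support is a homomorphism $U^\times\to F$ that restricts to the identity on $F$. So elements of $F'$ have the same commutator length in $F$ and in $U^\times$. In $F$, the given element has commutator length $\ell+1$ by Culler \cite{Cul}.
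\end{proof}

\section{The number of additive commutators}

In this section we prove Theorem \ref{B}(a). The invariant below is a matrix version of the closed noncommutative 2-form that corresponds to a sum of commutators, as in the work of Kontsevich \cite{Kon} and of Crawley-Boevey, Etingof and Ginzburg \cite{CEG}.

Let $U^e=U\otimes_\kk U^{\rm op}$, so that $(a\otimes b)(c\otimes d)=ac\otimes db$. It carries the involution $(a\otimes b)^*=b\otimes a$, which we extend to matrices as the conjugate transpose. View $U^e$ as a $U$-bimodule by $a\cdot z\cdot b=(a\otimes b)z$. Derivations from $R$ to a $U$-bimodule extend uniquely to the universal localisation $U$. So there are derivations $\partial_j:U\to U^e$ with $\partial_jx_i=\delta_{ij}$. The map $\Delta(a)=a\otimes1-1\otimes a$ is also a derivation, and $\Delta(a)^*=-\Delta(a)$. Comparing values on generators and then applying $*$ gives
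\begin{equation}\label{e:Delta}
\Delta(a)=\sum_i(\partial_ia)\Delta(x_i)=\sum_i\Delta(x_i)(\partial_ia)^*.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{e:leib}
\partial_j[a,b]=\Delta(a)\partial_jb-\Delta(b)\partial_ja.
\end{equation}

\begin{lemma}\label{l:H}
Let $r=\sum_{l=1}^\ell[a_l,b_l]$ in $U$, and consider the $\ell\times g$ matrices $A=(\partial_ja_l)_{l,j}$ and $B=(\partial_jb_l)_{l,j}$ over $U^e$. The $g\times g$ matrix
$$H_r=A^*B-B^*A$$
depends only on $r$.
\end{lemma}

\begin{proof}
By \eqref{e:Delta} and \eqref{e:leib}, $\partial_jr=\sum_i\Delta(x_i)(H_r)_{ij}$. So it suffices to show that $\sum_i\Delta(x_i)z_i=0$ implies $z_i=0$ for all $i$. Applying $*$ gives $\sum_iz_i^*\Delta(x_i)=0$. The linear map $a\otimes b\mapsto-(a\otimes1)\partial_jb$ sends $(a\otimes b)\Delta(x_i)=ax_i\otimes b-a\otimes x_ib$ to $\delta_{ij}\,a\otimes b$. Hence $z_j^*=0$.
\end{proof}

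The matrix $H_p$ of the polynomial \eqref{e:p} has entries in $R\otimes R^{\rm op}$. We evaluate it at a common zero of the $\rho_i$. Let $\zeta\in\overline\kk^\times$, and let $P$ be the $\overline\kk$-algebra with generators $e_1,\dots,e_g,u,v$ and relations
$$[e_1,e_i]=e_i\quad(2\le i\le g),\qquad vu=\zeta uv,$$
all other pairs of generators commuting. The generators $u,v$ will only matter in the proof of Theorem \ref{t:width}. The algebra $P^e=P\otimes_{\overline\kk}P^{\rm op}$ is an iterated Ore extension of $\overline\kk$, hence a Noetherian domain. Its involution extends to its skew field of fractions $D$. Let $\overline H\in D^{g\times g}$ be the image of $H_p$ under $x_i\mapsto e_i$.

The next proof is a parity argument of the kind behind Springer's theorem on quadratic forms, which also underlies the example in \cite{Jan}.

\begin{lemma}\label{l:aniso}
If $\xi\in D^g$ is nonzero, then $\xi^*\overline H\xi\ne0$.
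\end{lemma}

\begin{proof}
Order $\Z^g$ lexicographically, with standard basis $\omega_1,\dots,\omega_g$. Filter $P^e$ by giving $e_i\otimes1$ and $1\otimes e_i$ degree $\omega_i$, and the other generators degree $0$. In the associated graded ring the $e_i$ become central, and this ring is a domain. So the degree extends to a homomorphism $\deg:D^\times\to\Z^g$, with $\deg z^*=\deg z$ and $\deg(z+z')\le\max\{\deg z,\deg z'\}$.

Let $\Delta_i=e_i\otimes1-1\otimes e_i$. Then $\deg\Delta_i=\omega_i$, and $[\Delta_1,\Delta_i]=\Delta_i$ for $i\ge2$. By \eqref{e:leib}, the image of the row $(\partial_j\rho_i)_j$ sends $\xi$ to
$$\gamma_i=(\Delta_1-1)\xi_i-\Delta_i\xi_1\qquad(2\le i\le g).$$
Since $\rho_i(e)=0$, the image of the row $(\partial_j(x_{i-1}\rho_i))_j$ sends $\xi$ to $(e_{i-1}\otimes1)\gamma_i$. Computing $H_p$ from \eqref{e:p} therefore gives
$$\xi^*\overline H\xi=\xi_1^*\xi_g-\xi_g^*\xi_1+\sum_{i=2}^g\gamma_i^*\Delta_{i-1}\gamma_i.$$
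Put $\eta=\Delta_1^{-1}\xi_1$ and $\theta_i=\xi_i-\Delta_i\eta$. Then $\gamma_i=(\Delta_1-1)\theta_i$, so $\eta,\gamma_2,\dots,\gamma_g$ are not all zero. Moreover,
\begin{equation}\label{e:form}
\xi^*\overline H\xi=\Big(-\eta^*\Delta_g\eta+\sum_{i=2}^g\gamma_i^*\Delta_{i-1}\gamma_i\Big)-\big(\eta^*\Delta_1\theta_g+\theta_g^*\Delta_1\eta\big).
\end{equation}
The terms in the first bracket, when nonzero, have degrees congruent to $\omega_g,\omega_1,\dots,\omega_{g-1}$ modulo $2\Z^g$. These classes are distinct, so exactly one term has the largest degree $d$. The second bracket vanishes unless $\eta,\gamma_g\ne0$. In that case both its terms have degree $d'=\deg\eta+\deg\gamma_g$, and
$$2d'<(2\deg\eta+\omega_g)+(2\deg\gamma_g+\omega_{g-1})\le2d.$$
Hence \eqref{e:form} has a unique term of largest degree, and is nonzero.
\end{proof}

The rational functions in a shorter expression for $p$ need not be defined at $e$. We therefore approach $e$ along a line on which they are defined, in the spirit of Cohn's specialisation lemma \cite[Section 6.2]{Coh95}.

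\begin{theorem}\label{t:width}
The polynomial $p$ is not a sum of $g-1$ commutators in $U$. Consequently, $U$ has commutator width $g$.
\end{theorem}

\begin{proof}
The width is at most $g$ by \eqref{e:gen}. Suppose $p$ is a sum of $g-1$ commutators. By Lemma \ref{l:H},
\begin{equation}\label{e:AB}
H_p=A^*B-B^*A
\end{equation}
for some $(g-1)\times g$ matrices $A,B$ over $U^e$. Write their entries as sums of elementary tensors, and choose a full pencil $L$ that represents all the tensor factors as in (F1). By (F2), $L$ is invertible at a point of $(\overline\kk^{n\times n})^g$ for some $n$ that is nonzero in $\kk$. Define $P$ and $D$ with a primitive $n$th root of unity $\zeta$. Identify $P$ with $P\otimes1$, and let $E\subset D$ be its skew field of fractions. Note that $a$ commutes with $b^*$ for all $a,b\in E$.

The subalgebra $Q$ of $P$ generated by $u,v$ is free of finite rank over its central subring $\overline\kk[u^n,v^n]$, and $Q/(u^n-1,v^n-1)\cong\overline\kk^{n\times n}$. Lift the chosen point to $z\in Q^g$. The determinant of $L(z)$ as a linear map over $\overline\kk[u^n,v^n]$ does not vanish at $(1,1)$, so $L(z)$ is invertible over $E$.

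Let $t$ be a central indeterminate and $X=e+t(z-e)$. The matrix $L(X)$ over $E[t]$ is invertible at $t=1$, hence over $E(t)$, and hence over $E(\!(t)\!)$. Thus \eqref{e:AB} is an identity over the subring $U_X\otimes U_X^{\rm op}$ of $U^e$. Extend $*$ to $D(\!(t)\!)$ by $t^*=t$. Then
$$\Phi:U_X\otimes U_X^{\rm op}\longrightarrow D(\!(t)\!),\qquad a\otimes b\longmapsto a(X)\,b(X)^*,$$
is a homomorphism that commutes with $*$. The matrix $\Phi(H_p)$ is polynomial in $t$, with constant term $\overline H$.

The matrix $\Phi(A)$ over the skew field $D(\!(t)\!)$ has more columns than rows, so $\Phi(A)\xi=0$ for some column $\xi\ne0$. After multiplying by a power of $t$, we have $\xi\in D[\![t]\!]^g$ and $\xi(0)\ne0$. By \eqref{e:AB}, $\xi^*\Phi(H_p)\xi=0$. Its constant term is $\xi(0)^*\overline H\xi(0)$, which contradicts Lemma \ref{l:aniso}.
\end{proof}

\section{Matrices over free skew fields}

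This section proves Theorem \ref{C}. Let $m\ge2$, and let $M=U^{m\times m}$ act on the right $U$-space of columns, with standard basis $e_1,\dots,e_m$. Write $\Tr C\in U$ for the sum of the diagonal entries of $C\in M$. Then
\begin{equation}\label{e:Tr}
\Tr[A,B]=\sum_{h,i}[A_{hi},B_{ih}],
\end{equation}
and $C\in[M,M]$ if and only if $\Tr C\in[U,U]$ \cite[Corollary 17]{Mes}. For infinite $\kk$, Theorem \ref{t:add} thus identifies $[M,M]$ with the matrices whose evaluations have trace zero.

\begin{proposition}\label{p:low}
If $C=\diag(p,0,\dots,0)$ is a sum of $\ell$ commutators in $M$, then $g\le(\ell-1)m^2+m$.
\end{proposition}

\begin{proof}
Let $C=\sum_{j=1}^\ell[A_j,B_j]$. On any subspace containing $e_1$, and in any basis starting with $e_1$, the matrix of $C$ has trace $p$. By Theorem \ref{t:width}, it suffices to write $p$ as a sum of $(\ell-1)m^2+m$ commutators.

Let $\ell\ge2$. Build a basis $v_1=e_1,v_2,\dots,v_m$ in blocks, as follows. If the current span is not invariant under all $A_j$, adjoin a vector $A_jv_h$ outside it. Otherwise, start a new block with any vector outside it. Let $m_1,m_2,\dots$ be the block sizes. In this basis the $A_j$ are block upper triangular, and $m_b-1$ of their $\ell m_b$ columns in block $b$ are standard basis vectors. So the number of their entries outside $\kk$ is at most
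$$\sum_b\big((\ell-1)m_b+1\big)(m_1+\dots+m_b)=(\ell-1)m^2+m-\sum_{a<b}m_a\big((\ell-1)m_b-1\big).$$
The last sum is nonnegative, and \eqref{e:Tr} gives the claim.

Let $\ell=1$ and $C=[A,B]$. Let $W_j$ be the smallest $A$-invariant subspace containing $e_1,Be_1,\dots,B^{j-1}e_1$, with $W_0=0$. The image of each $[A^i,B]$ lies in $W_1$, so $BW_j\subseteq W_{j+1}$. Restrict $A$ and $B$ to $\bigcup_jW_j$, with the basis formed by $A^iB^{j-1}e_1$ for $0\le i<\dim W_j/W_{j-1}$. Then $A$ is block upper triangular with companion matrices on the diagonal. The last columns of these blocks have at most $m$ entries in total; let $E$ be the algebra they generate. The matrix $B$ vanishes below the block subdiagonal. Since $BA^iB^{j-1}e_1\equiv A^iB^je_1$ modulo $W_j$, the columns of its subdiagonal blocks are columns of powers of the companion matrices, so they have entries in $E$. Therefore every nonzero term of \eqref{e:Tr} has an argument in $E$. By \eqref{e:gen}, $p$ is a sum of $m$ commutators.
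\end{proof}

For the converse we first sharpen Mesyan's bound for matrices over $U$.

\begin{lemma}\label{l:mat}
Let $\ell\ge2$ and $C\in M$. If $\Tr C$ is a sum of $(\ell-1)m^2$ commutators $[a_i,b_i]$, then $C$ is a sum of $\ell$ commutators.
\end{lemma}

\begin{proof}
Take $A_1,\dots,A_\ell\in M$ with $A_1e_1=0$ and $A_2e_i=e_{i+1}$ for $i<m$, whose remaining $(\ell-1)m^2$ entries are the $a_i$. By successively adding $0$ or $1$ to its diagonal entries, we make the lower right $(m-1)\times(m-1)$ block of $A_1$ invertible.

Let $\tau$ be a $\kk$-linear functional on $M$ that vanishes on $\sum_j[A_j,M]$. We show $\tau(C)=0$. Write $\tau(T)=\sum_{h,i}\Psi_{ih}(T_{hi})$, where $\Psi$ is a matrix over the $U$-bimodule $\operatorname{Hom}_\kk(U,\kk)$ with $(a\psi b)(z)=\psi(bza)$. The assumption on $\tau$ means $A_j\Psi=\Psi A_j$ for all $j$. From $A_1\Psi e_1=0$ we get $\Psi e_1=e_1\psi$ for a functional $\psi$. Then $\Psi e_{i+1}=A_2\Psi e_i$ gives $\Psi=\psi I$. So $\psi$ commutes with all entries of the $A_j$, that is, it vanishes on each $[a_i,U]$. Hence $\tau(C)=\psi(\Tr C)=0$.
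\end{proof}

\begin{proposition}\label{p:up}
Let $\ell\ge2$ and $N=(\ell-1)m^2$. Assume $g\le N+m$ if $m\ge3$, and $g\le N+1$ if $m=2$. Then every $C\in[M,M]$ is a sum of $\ell$ commutators.
\end{proposition}

\begin{proof}
Put $x_i=1$ for $i>g$. We may replace $C$ by a similar matrix. By \eqref{e:Tr}, passing to $QCQ^{-1}$ adds $\sum_{h,i}[Q_{hi},(CQ^{-1})_{ih}]$ to the trace. Let $E_{hi}$ denote the matrix units, and let $d$ be the largest dimension of a subspace spanned by vectors $v,Cv,C^2v,\dots$.

Suppose first that $d\ge3$. In a suitable basis, $Ce_1=e_2$ and $Ce_2=e_3x_m$. Write $\Tr C=\sum_{i\le N+m}[x_i,b_i]$. Conjugation by $I+b_mE_{23}$ removes the term with $i=m$ and preserves the first column of $C$. Next, conjugate by the matrix obtained from $I$ by replacing its second column with $(0,x_1,\dots,x_{m-1})^\intercal$. This vector becomes the first column of $C$, and only $b_1,\dots,b_{m-1}$ change. Finally, conjugation by $I+\sum_{i<m}b_iE_{1,i+1}$ removes the terms with $i<m$. At most $N$ terms remain, so Lemma \ref{l:mat} applies. If $d=m=2$, we arrange $Ce_1=e_2$ and use only the last two conjugations, which leave $g-1\le N$ terms.

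In the remaining case, $d\le2$ and $d<m$. Regard $U^m$ as a right $U[t]$-module, with $t$ acting as $C$. By the normal form over principal ideal domains \cite[Section 1.4]{Coh06}, it equals $\bigoplus_{i=1}^nU[t]/f_iU[t]$, where the $f_i$ are monic and nonconstant, and each is a total divisor of the next. Here $n\ge2$ and $\deg f_n\le2$. Recall that $U$ has centre $\kk$, and that $\kk$ is algebraically closed in $U$ \cite[Chapter 6]{Coh95}. Total divisibility provides a monic $z\in\kk[t]$ that divides $f_n$ and is a multiple of $f_1,\dots,f_{n-1}$. If $\deg z=2$, then each $f_i$ equals $z$ or $t-a$ with $z(a)=0$, so all $f_i$ lie in $\kk[t]$. If $z=t-\lambda$, then $C-\lambda I$ has rank at most one. Consequently, $C$ is similar either to a matrix over $\kk$, or to $\lambda I+\diag(c,0,\dots,0)$ with $\lambda\in\kk$ and $c\in U^\times$.

In the former case the trace lies in $\kk\cap[U,U]$, which is zero by (F2), and Lemma \ref{l:mat} applies. In the latter case $m\lambda+c\in[U,U]$. Take $A_1,\dots,A_\ell$ with $A_1e_i=e_{i+1}$ for $i<m$, whose remaining entries are $x_1,\dots,x_{N+m}$. By \eqref{e:Tr} and \eqref{e:gen}, we can choose $B_2,\dots,B_\ell$ and the last row of $B_1$ so that $C'=\sum_j[A_j,B_j]$ has trace $m\lambda+c$, whatever the other rows of $B_1$ are. For $i\ge2$, row $i$ of $[A_1,B_1]$ is row $i-1$ of $B_1$ plus an expression in rows $i$ and $m$ of $B_1$. So we can choose rows $m-1,\dots,1$ of $B_1$ in turn to make rows $m,\dots,2$ of $C'-\lambda I$ vanish. The upper left entry of $C'-\lambda I$ is then $c\ne0$, so $C'$ is similar to $C$.
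\end{proof}

\begin{thebibliography}{Coh06}

\bibitem[AM]{AM} A. A. Albert, B. Muckenhoupt: \emph{On matrices of trace zero}, Michigan Math. J. 4 (1957).

\bibitem[AR]{AR} S. A. Amitsur, L. H. Rowen: \emph{Elements of reduced trace 0}, Israel J. Math. 87 (1994).

\bibitem[BR]{BR} J. Berstel, C. Reutenauer: \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem[BK]{BK} M. Bre\v{s}ar, I. Klep: \emph{Values of noncommutative polynomials, Lie skew-ideals and tracial Nullstellens\"atze}, Math. Res. Lett. 16 (2009).

\bibitem[BM]{BM} M. Bre\v{s}ar, C. Mart\'inez: \emph{Waring problems across algebra}, arXiv:2603.07033.

\bibitem[Coh95]{Coh95} P. M. Cohn: \emph{Skew fields. Theory of general division rings}, Cambridge University Press, 1995.

\bibitem[Coh06]{Coh06} P. M. Cohn: \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

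\bibitem[CR]{CR} P. M. Cohn, C. Reutenauer: \emph{On the construction of the free field}, Internat. J. Algebra Comput. 9 (1999).

\bibitem[CEG]{CEG} W. Crawley-Boevey, P. Etingof, V. Ginzburg: \emph{Noncommutative geometry and quiver algebras}, Adv. Math. 209 (2007).

\bibitem[Cul]{Cul} M. Culler: \emph{Using surfaces to solve equations in free groups}, Topology 20 (1981).

\bibitem[DM]{DM} H. Derksen, V. Makam: \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017).

\bibitem[HKV]{HKV} J. W. Helton, I. Klep, J. Vol\v{c}i\v{c}: \emph{Geometry of free loci and factorization of noncommutative polynomials}, Adv. Math. 331 (2018).

\bibitem[Jan]{Jan} H.-Y. Jang: \emph{A reduced-trace-zero element that is not a commutator in a central division algebra}, arXiv:2607.20315.

\bibitem[KS]{KS} I. Klep, M. Schweighofer: \emph{Connes' embedding conjecture and sums of Hermitian squares}, Adv. Math. 217 (2008).

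\bibitem[KV17]{KV17} I. Klep, J. Vol\v{c}i\v{c}: \emph{Free loci of matrix pencils and domains of noncommutative rational functions}, Comment. Math. Helv. 92 (2017).

\bibitem[KV26]{KV26} I. Klep, J. Vol\v{c}i\v{c}: \emph{Commutators in free skew fields}, arXiv:2611.13357.

\bibitem[Kon]{Kon} M. Kontsevich: \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.

\bibitem[Lew]{Lew} J. Lewin: \emph{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. 192 (1974).

\bibitem[Lod]{Lod} J.-L. Loday: \emph{Cyclic homology}, 2nd ed., Springer, 1998.

\bibitem[Mes]{Mes} Z. Mesyan: \emph{Commutator rings}, Bull. Austral. Math. Soc. 74 (2006).

\bibitem[Ram]{Ram} M. Ramani: \emph{Relative divisors and intersections of noncommutative rational localizations}, arXiv:2611.14936.

\bibitem[Sho]{Sho} K. Shoda: \emph{Einige S\"atze \"uber Matrizen}, Jpn. J. Math. 13 (1937).

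\bibitem[Vol17]{Vol17} J. Vol\v{c}i\v{c}: \emph{On domains of noncommutative rational functions}, Linear Algebra Appl. 516 (2017).

\bibitem[Vol26]{Vol26} J. Vol\v{c}i\v{c}: \emph{Eigenvalues of noncommutative rational functions}, arXiv:2612.35832.

\end{thebibliography}

\end{document}
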